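# On Asymptotically Efficient Policies for Non-Stationary Bandit Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stationary bandit problems, the best possible regret has been known to first order, constant included, since Lai and Robbins. When the rewards change at $\Upsilon$ unknown breakpoints, the published upper and lower bounds for $K$ arms and $T$ rounds agree only up to logarithmic factors. We find the first-order term in the regime studied by Garivier and Moulines, where rewards lie in $[0,1]$ and the gaps stay bounded below as $T$ grows. For every $K$, a policy that knows nothing about the gaps has regret at most $(1+o(1))\sqrt{(K-1)(\Upsilon+1)T/2}$. As $\Upsilon$ grows, no policy achieves a smaller constant for all gaps. We also analyze a variant that does not know $\Upsilon$, and a second policy for many arms that needs no assumption on the gaps. Both are asymptotically within a factor $\sqrt2$ of the lower bound, and this factor tends to one for rare rewards or weak signals. The policies are built on a sequential test whose cost is bounded however bad the tested arm is, and whose power is proportional to the regret that it can remove.

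**Keywords:** multi-armed bandit, non-stationary environment, asymptotic efficiency, minimax regret, sequential tests

## 1. Introduction

A player who faces a changing environment can never stop exploring, because an arm that was rightly abandoned may have become the best one. Garivier and Moulines (2008) showed that this raises the regret from $\log T$ to $\sqrt T$, even when the arms are easy to tell apart. They also gave two policies that reach this rate up to logarithmic factors. We ask the question that Lai and Robbins answered in the stationary case: exactly how much exploration is needed, and which policy spends no more than that?

### 1.1 The stationary MAB problem

In the multi-armed bandit (MAB) problem, the player selects an arm $I_t\in\{1,\dots,K\}$ at each round $t\le T$ and observes only its reward $X_t(I_t)\in[0,1]$. Suppose first that the reward distributions are constant. Lai and Robbins (1985) proved that a policy which is good on all instances has regret at least $(C+o(1))\log T$, where $C$ is an explicit function of gaps and Kullback–Leibler divergences. Policies that attain this constant, such as KL-UCB (Cappé et al., 2013), are called asymptotically efficient.

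### 1.2 The non-stationary MAB problem

The rewards $X_t(i)$ are now independent, with distributions fixed in advance and means $\mu_t(i)$. A *breakpoint* is a round at which some distribution changes, and a *segment* is a maximal interval of rounds on which none does. With $\mu_t(*)=\max_i\mu_t(i)$, the regret is
$$R_T=\sum_{t=1}^T\big(\mu_t(*)-\mu_t(I_t)\big).$$
The environment is *$\Delta$-separated* if, at every round, the best mean exceeds all the others by at least $\Delta$. Let $\mathcal R(\mathcal M,\Delta)$ be the minimax value of $\mathbb E[R_T]$ over $\Delta$-separated environments with at most $\Upsilon$ breakpoints and with means in a non-degenerate interval $\mathcal M\subset[0,1]$. The case $\Delta=0$ imposes no separation.

For separated environments, Garivier and Moulines (2008) proved that the regret of sliding-window UCB is $O(\sqrt{\Upsilon T\log T})$, with a constant that grows as the gaps shrink. Without separation, EXP3.S achieves $O(\sqrt{K\Upsilon T\log(KT)})$ (Auer et al., 2002), and Audibert and Bubeck (2010) reduced the logarithm to $\log(KT/\Upsilon)$. Cao et al. (2019) and Besson et al. (2022) obtained similar rates by combining forced exploration with change detection.

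Later work removed the need to know $\Upsilon$ (Auer et al., 2019; Chen et al., 2019; Wei and Luo, 2021). It then weakened the notion of change (Suk and Kpotufe, 2022; Abbasi-Yadkori et al., 2023) and reached oblivious adversaries (Zhang, 2026). All these bounds carry logarithmic factors, and we know of no published bound with a sharp constant.

Our main result is that, for every $K\ge2$,
$$\lim_{\Delta\to0}\ \lim_{\Upsilon\to\infty,\ \Upsilon/T\to0}\ \frac{\mathcal R([0,1],\Delta)}{\sqrt{(K-1)\Upsilon T}}=\frac1{\sqrt2}, \tag{1}$$
where the inner limit may be read as either $\liminf$ or $\limsup$.

To state the other results, put
$$v=\max_{q\in\mathcal M}q(1-q),\qquad \chi=\max_{m\le q\text{ in }\mathcal M}\Big\{m(q-m)+\tfrac12q(1-q)\Big\}.$$
Since $m(q-m)\le q^2/4$, we always have
$$m(q-m)+\tfrac12q(1-q)\le\tfrac14 . \tag{2}$$
Suppose that $\Upsilon\to\infty$, $T/(K\Upsilon)\to\infty$ and $K\ge\log^8(T/\Upsilon)$. We prove that, with no separation,
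$$\sqrt{2v}-o(1)\le\frac{\mathcal R(\mathcal M,0)}{\sqrt{K\Upsilon T}}\le2\sqrt\chi+o(1). \tag{3}$$
For fixed $K$ and $\Delta>0$, the same upper constant is attained without knowing $\Upsilon$, with $K-1$ in place of $K$.

The two constants in (3) are $1/\sqrt2$ and $1$ for $\mathcal M=[0,1]$. Their ratio tends to one when $\mathcal M$ shrinks to any point other than $1$. For success probabilities in $[0,0.05]$, they differ by less than 2%.

Our policies are made of *probes*. A probe has an arm, a *price* $m\in(0,1]$, and a *purse* $W$ that initially equals $m$. In one *step*, the probe pays $m$ from its purse, plays its arm, and adds the reward to the purse. If $W<m$ afterwards, it enters a fair lottery: the purse is refilled to $m$ with probability $W/m$, and otherwise the probe is *dropped*.

Lemma A.1 gives its two main properties. First, in expectation a probe loses at most its initial purse relative to the prices it pays. Second, on an arm of mean $q>m$ it is never dropped with probability at least
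$$\pi(m,q)=\frac{m(q-m)}{m(q-m)+\frac12q(1-q)} . \tag{4}$$

These properties explain the constants. Set the price to the mean of the current favorite, and give every other arm purses worth $b$ per round. This costs at most $(K-1)b$ per round. An arm that is better by a small amount $y$ is found at rate about $2by/v$ or more. Missing it therefore costs about $v/(2b)$ at most, whatever $y$ is. The best $b$ gives $\sqrt{2v(K-1)\Upsilon T}$. The work lies in handling changes that are large or close together, and arms that are almost tied.

A probe is a one-sided sequential test in the style of Wald (1945) and Page (1954). Turning the undershoot of such a test into a pause in sampling is the idea of data-efficient change detection (Banerjee and Veeravalli, 2013). The language of prices comes from Weber's (1992) proof of the Gittins theorem.

The first policy, *Periodic Probing* (PP), has one parameter $b$. It uses $n=\lceil b^{-1/4}\rceil$, $w=\lceil b^{-1/2}\rceil$ and $\xi=b^{1/10}$. A *delay* is a fresh uniform number of rounds in $\{w,\dots,2w-1\}$.

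> **Algorithm 1 (Periodic Probing).** Repeat the following *epoch*, and start afresh every $\lceil b^{-3}\rceil$ rounds.
>
> 1. *Tournament.* Play any arm during a delay, then play each arm $n$ times. The empirical best arm is the *champion*. Let $m$ be the maximum of $\xi$ and its empirical mean. Let $t_0$ be the current round, put $\tau=m/b$, and draw $U$ uniformly in $(0,1)$.
> 2. Play the champion, except during inspections. The $j$-th inspection starts one delay after the *date* $t_0+(j-U)\tau$, rounded up.
> 3. *Inspection.* Run a probe of price $m$ on each other arm in turn, until it is dropped or has survived $n$ steps.
> 4. End the epoch as soon as a probe survives $n$ steps, or the average of the champion's last $n$ rewards leaves $[m-2\xi,m+2\xi]$.

The second policy, *Stacked Probing* (SP), has no champion. It is defined for $\mathcal M=[a,a']\subset(0,1)$, and it replaces each reward $X$ by a Bernoulli variable of parameter $X$. It uses
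$$g=K^{1/8},\qquad \eta=Kb/g,\qquad Q=\lceil g^3\rceil,\qquad c_k=\sqrt{3\log(1/b)/k}.$$

> **Algorithm 2 (Stacked Probing).** Keep a stack of probes, initially empty. At round $t$, let $m_t$ be the price of the top probe ($a$ if there is none), and put $m'=m_t+\eta$.
>
> 1. If $m'\le a'$, push at most one new probe of price $m'$, as follows.
>    - With probability $Kb/m'$, its arm is drawn uniformly.
>    - With probability $Kb/(gm')$, draw $j$ uniformly in $\{1,\dots,Q\}$ and use the arm of the $j$-th probe from the top, if that probe exists.
> 2. Perform one step of the top probe, or play any arm if the stack is empty. At the $k$-th step of a probe, just before the lottery, raise its price to $\bar X_k-3c_k$ if this is larger. Here $\bar X_k$ is the average of its own rewards. Remove the probe if it is dropped.

Section 2 analyzes PP and its self-tuning variant, and Section 3 analyzes SP. Section 4 proves the lower bound in (1) and (3). The inequalities for a single probe are in Appendices A and B.

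## 2. Analysis of Periodic Probing

**Theorem 1.** *Fix $K\ge2$ and $\Delta>0$. In every $\Delta$-separated environment with at most $\Upsilon$ breakpoints, PP satisfies*
$$\mathbb E[R_T]\le(1+o(1))\Big((K-1)bT+\frac{\Upsilon+1}{8b}\Big)$$
*as $b\to0$, uniformly in $T$, $\Upsilon$ and the environment.*

**Remark 1.** The choice $b=\sqrt{(\Upsilon+1)/(8(K-1)T)}$ gives the upper bound in (1). If $\Upsilon\le rT$, the choice $b=\sqrt{r/(8(K-1))}$ gives a long-run regret per round of at most $(1+o(1))\sqrt{(K-1)r/2}$ as $r\to0$.

**Proof.** A single large change may cost more than $1/(8b)$. We will show that the excess is repaid when the best mean comes down again. The proof has four steps.

**Step 1: preliminaries.** The restarts create at most $b^3T+1$ batches, and $b^3T/b=o(bT)$. We may therefore assume $T\le\lceil b^{-3}\rceil$. Let $G$ be the event that both of the following hold:

- Any $n$ consecutive rewards of an arm have an average within $\xi$ of the average of their means.
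- No probe survives $n$ steps on an arm whose mean stays at most $m-\Delta/2$.

By the Azuma–Hoeffding inequality and Lemma A.1(iv), $\mathbb P(G^c)$ is smaller than any power of $b$. All variables below are polynomially bounded in $1/b$. Inequalities valid on $G$ may thus be integrated, with an error $o(1)$.

Call a tournament or an inspection *clean* if the $Kn$ rounds beginning at its start lie in one segment of $\{1,\dots,T\}$, and *dirty* otherwise. On $G$, a clean tournament selects the best arm and sets $m$ within $\xi$ of its mean. The epoch then cannot end before the next breakpoint. Hence there are at most $\Upsilon+1$ epochs.

Let $D$ be the number of dirty tournaments and inspections, and count $T+1$ as a breakpoint for this purpose. Given the past, a breakpoint spoils at most $Kn$ of the $w$ values of a delay, and only if it lies in the next $3w$ rounds. The delays of tournaments are drawn at least $w$ rounds apart, and so are those of inspections. Therefore
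$$\mathbb E[D]\le6Kn(\Upsilon+1)/w=o(\Upsilon+1). \tag{5}$$

**Step 2: decomposition.** Fix an epoch. The breakpoints cut the rounds after its tournament into *pieces* $0,1,\dots,B$, where piece $0$ may be empty. If the tournament is dirty, we declare piece $0$ empty, which adds one fictitious breakpoint.

A piece is *off* if the champion's mean differs from $m$ by more than $3\xi$. Let $q_j$ be the best mean on piece $j$. Put $\delta_j=q_j-m$ if piece $j$ is not off and the champion is not the best arm there. Put $\delta_j=0$ otherwise, and also for an empty piece. On $G$ we have $\delta_0=0$ and $\delta_j\in\{0\}\cup[\Delta/2,1-m]$.

On $G$, an off piece contains at most $n$ plays of the champion. So the off pieces, the dirty inspections, and the tournaments with their delays take $O(w(\Upsilon+1))=o((\Upsilon+1)/b)$ rounds in all.

Next consider a piece that is not off and on which the champion is best. Only inspections cause regret there. In a clean inspection, a probed arm has mean $p\le m+3\xi-\Delta$. By Lemma A.1(i), it is played at most $m/(m-p)$ times in expectation, and each play costs at most $m+3\xi-p$. The probe thus costs at most $(1+o(1))m$. An epoch of length $\ell$ has at most $\ell b/m+1$ inspections. The total expected cost of these inspections is therefore at most
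$$(1+o(1))(K-1)(bT+\Upsilon+1).$$

It remains to bound the regret $L$ that an epoch incurs on pieces with $\delta_j>0$, outside dirty inspections.

**Step 3: the cost of late detection.** Call the epoch *successful* if it ends in a clean inspection with $\delta_B>0$. Cut the rounds after the tournament into periods, each ending with the first round of an inspection, except possibly the last. If the epoch is successful, discard what follows the first round of its last inspection. Every period has at most $\tau+3w$ rounds. Let $\bar\delta_k$ be the largest value of $\delta$ in period $k$.

On a piece with $\delta_j>0$, a play of the champion costs at most $(1+6\xi/\Delta)\delta_j$. A clean inspection costs at most $Kn\le2Kn\delta_j/\Delta$, which we charge to the period containing its first round.

Let $\tau U'$ be the time from the start of piece $1$ to the next date. Given the tournament, $U'$ is uniform on $(0,1)$ and the value of $\delta_1$ is determined; we set $\delta_1=0$ if no breakpoint remains. On $G$ the epoch does reach piece $1$. In the period where this happens, $\delta$ is positive during at most $\tau U'+3w$ rounds, and $\bar\delta_k\ge\delta_1$. Since $w=o(\tau)$, we obtain on $G$
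$$bL\le(1+o(1))\,m\sum_k\bar\delta_k-(1-U')\,m\delta_1 . \tag{6}$$

Let $V^+$ and $V^-$ be the total upward and downward variations of $\delta_0,\dots,\delta_B$, so that $V^+=V^-+\delta_B$. The maximum of $\delta$ on a period is at most its final value plus its downward variation there. Hence
$$\sum_k\bar\delta_k\le\sum_{\text{inspections}}\delta(\text{first round})+V^-+\delta_B\mathbf 1\{\text{not successful}\}. \tag{7}$$

By (4), a clean inspection with $\delta>0$ ends the epoch with conditional probability at least $\pi(m,m+\delta)$. Summing over the inspections gives
$$\mathbb E\sum_{\text{clean inspections}}m\delta\le\mathbb E\Big[\big(m\delta_B+\tfrac12q_B(1-q_B)\big)\mathbf 1\{\text{successful}\}\Big].$$
A dirty inspection contributes at most $1/4$ to $m$ times the right side of (7). Define
$$Y=mV^+-\tfrac12m\delta_1+\tfrac12q_B(1-q_B)\mathbf 1\{\text{successful}\}.$$
We combine (5), (6) and (7), and use $mV^+\le B/4$ to absorb the factor $1+o(1)$. Summing over the epochs $e$ yields
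$$b\,\mathbb E\sum_eL_e\le\mathbb E\sum_eY_e+o(\Upsilon+1). \tag{8}$$

**Step 4: amortization.** We work on $G$. Let
$$\Psi(x)=\tfrac12\int_0^x\min(u,1-u)\,du .$$
This function is nondecreasing and $\frac14$-Lipschitz, with values in $[0,\frac18]$. We claim that
$$Y\le\frac B8+\Psi(q_B)-\Psi(m)+\xi . \tag{9}$$

Put $Z_0=0$ and, for $j\ge1$,
$$Z_j=m\sum_{i\le j}(\delta_i-\delta_{i-1})_+-\tfrac12m\delta_1 .$$
Then $Z_1\le\frac12m(1-m)\le\frac18$. Two consecutive moves of $\delta$ have upward variation at most $1-m$, so $Z_j\le Z_{j-2}+\frac14$. Hence $Z_j\le j/8$ for all $j$.

If the last piece is off, then $B\ge1$ and $Y=Z_{B-1}\le(B-1)/8$, which implies (9). Otherwise $q_B\ge m-3\xi$, so that $\Psi(q_B)-\Psi(m)+\xi\ge0$. Four cases remain.

- If the epoch is not successful, then $Y=Z_B\le B/8$.
- If it is successful, $B\ge2$ and $\delta_B\le\delta_{B-1}$, then $Y\le Z_{B-1}+\frac18\le B/8$.
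- If it is successful, $B\ge2$ and $\delta_B>\delta_{B-1}$, the last two moves have upward variation at most $\delta_B$. By (2), $Y\le Z_{B-2}+m\delta_B+\frac12q_B(1-q_B)\le B/8$.
- If it is successful and $B=1$, write $q=q_1$. Then
$$2Y-\tfrac14=m(q-m)-(q-\tfrac12)^2\le\frac{q^2-m^2}2-(q-\tfrac12)_+^2+(m-\tfrac12)_+^2=2\big(\Psi(q)-\Psi(m)\big).$$

This proves (9).

Let $B'_e$ count the breakpoints from the end of epoch $e$ to the end of the next tournament. If $B'_e=0$, the next price satisfies $m_{e+1}\ge q_{B_e}-\xi$. In all cases, therefore,
$$\Psi(q_{B_e})\le\Psi(m_{e+1})+\xi+B'_e/8 .$$
The terms in $\Psi$ now telescope, and $\sum_e(B_e+B'_e)\le\Upsilon+D$. Hence
$$\sum_eY_e\le\frac{\Upsilon+D+1}8+2\xi(\Upsilon+1).$$
Together with (5), (8) and Step 2, this proves the theorem. ∎

Garivier and Moulines also asked for a data-driven tuning. Besson et al. (2022) increase the exploration rate with the number of restarts, and the same idea applies here.

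Define *self-tuning PP* by the following changes to Algorithm 1. Remove the delays and the scheduled restarts, and take $n=\lceil\log^4T\rceil$ and $\xi=1/\log T$. Whenever the champion is about to be played, start an inspection instead with probability $b_t/m$, where
$$b_t=\min\Big\{\log^{-6}T,\ \sqrt{\frac{\chi\,e_t}{(K-1)t}}\Big\}$$
and $e_t$ is the index of the current epoch.

**Theorem 2.** *Fix $K\ge2$, $\Delta>0$ and $\mathcal M$. In every $\Delta$-separated environment with means in $\mathcal M$ and $\Upsilon\le T/\log^{13}T$ breakpoints, self-tuning PP satisfies, uniformly as $T\to\infty$,*
$$\mathbb E[R_T]\le(1+o(1))\,2\sqrt{\chi(K-1)T}\,\Big(\sqrt{\Upsilon+1}+\tfrac12\Big).$$

**Proof.** Define $G$, the pieces and $\delta$ as before. Now $\mathbb P(G^c)$ is smaller than any power of $1/T$, and on $G$ there are $E\le\Upsilon+1$ epochs. Tournaments, off pieces, and rounds within $Kn$ of a breakpoint or of $T$ cost $O(n(\Upsilon+1))$ in expectation.

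Consider any other round $t$ at which the champion is about to be played. We charge to $t$ the inspection that may start there.

- If the champion is best, the expected cost is at most $(1+o(1))(K-1)b_t$, as in Step 2.
- Otherwise it is at most $\delta+3\xi+Knb_t/m=(1+o(1))\delta$. By (4), an inspection that ends the epoch starts at $t$ with probability at least $b_t\delta/(\chi+3\xi)$.

So the rounds of the second kind cost at most $(1+o(1))\,\mathbb E\sum_e\chi/b_{t_e}$. Here $t_e$ is the start of the inspection that ends epoch $e$, and the sum is over the epochs that end in this way.

Let $s_e$ be the last round of epoch $e$, with $s_0=0$. Up to a factor $1+o(1)$ and a negligible term $O((\Upsilon+1)\log^6T)$, the regret is at most $\sqrt{\chi(K-1)}$ times the expectation of
$$\sum_{t\le T}\sqrt{\frac{e_t}t}+\sum_{e\le E}\sqrt{\frac{s_e}e}.$$
Summation by parts bounds the first sum by
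$$2\sum_e\sqrt e\,\big(\sqrt{s_e}-\sqrt{s_{e-1}}\big)\le2\sqrt{ET}-\sum_{e<E}\sqrt{\frac{s_e}{e+1}} .$$
The two sums therefore total at most $2\sqrt{ET}+\sqrt T$. ∎

## 3. Stacked Probing

Without separation, the probes of many nearly tied arms may need more rounds than are available. SP then stacks them, which raises the price until the probes fit.

**Theorem 3.** *Let $\mathcal M=[a,a']\subset(0,1)$. There are constants $C$ and $K_0$, depending only on $\mathcal M$, with the following property. If $K\ge\max\{K_0,\log^8(1/b)\}$ and $Kb\le a/2$, then in every environment with means in $\mathcal M$ and at most $\Upsilon$ breakpoints, SP satisfies*
$$\mathbb E[R_T]\le\big(1+CK^{-1/8}\big)\Big(KbT+\frac{\chi(\Upsilon+1)}b\Big).$$

**Remark 2.** The choice $b=\sqrt{\chi(\Upsilon+1)/(KT)}$ gives the upper bound in (3). If $\mathcal M$ contains $0$ or $1$, apply the theorem to the rewards $\gamma+(1-2\gamma)X$ and let $\gamma\to0$.

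**Proof.** Below, $C$ depends only on $\mathcal M$ and may change from line to line. Put $A=3\log(1/b)$, so that $A\le3g$.

**Step 1: from rewards to prices.** The initial purses total at most $(1+1/g)KbT$ in expectation. The price paid at round $t$ is at least $m_t$, and when the stack is empty the arm played has mean at least $a$. With $x_t=\mu_t(*)-m_t$, Lemma A.1(i) gives
$$\mathbb E[R_T]\le(1+1/g)KbT+2\eta T+\mathbb E\sum_t(x_t-2\eta)_+ . \tag{10}$$

Put $N=\lfloor g/(Kb^2)\rfloor\le b^{-2}$. Cut the segments into at most $\Upsilon+1+T/N$ *windows* of at most $N$ rounds each. We will show that each window contributes at most $(1+C/g)\chi/b$ to the last sum in (10). This suffices, because $T/(Nb)\le2KbT/g$.

Fix a window and a best arm in it, of mean $\mu$. When a probe is born in the window, draw at once its first $N$ rewards, from the current distribution of its arm, together with its lottery variables. Reveal all of them in the filtration. This does not alter the law of the process within the window.

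Let $\Gamma$ be the essential supremum, over all rounds of the window and all histories, of the conditional expectation of the remaining part of $\sum_t(x_t-2\eta)_+$. It is at most $N$. We bound it starting from an arbitrary round and history.

**Step 2: waiting for a lasting probe.** Call a newborn probe *lasting* if it is on the best arm, is regular in the sense of Lemma B.1, and is not dropped in its first $N$ steps. This is known at its birth. A lasting probe stays in the stack until the end of the window.

Suppose $x_t>2\eta$. By (4) and Lemma B.1, a probe born on the best arm at round $t$ is lasting with probability at least
$$\frac{m'(x_t-\eta)}\chi-2b^4\ge\frac{m'(x_t-2\eta)}\chi . \tag{11}$$
Such a probe is born with probability at least $b/m'$. So a lasting probe appears with conditional probability at least $(b/\chi)(x_t-2\eta)_+$.

Call the first one the *holder*. The rounds up to and including its birth contribute at most $\chi/b$ in expectation. From then on, $m_t$ is at least the holder's price.

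**Step 3: climbing from afar.** Put $x^\circ=g^2Kb$. We show that the holder's price quickly reaches $\mu-x^\circ$. There is nothing to prove if $x^\circ\ge1$. Otherwise, by Lemma B.1, it is enough that the holder performs
$$k^\circ=\big\lceil16A/(x^\circ)^2\big\rceil$$
steps. Note that $2k^\circ\le N$ when $K_0$ is large.

For each power of two $k<k^\circ$, *stage* $k$ runs from just after the holder's $k$-th step to its $2k$-th step. The stage *fails* if it is still unfinished after $2k$ rounds of the window. During the stage $x_t\le4c_k$, so it contributes at most $8kc_k=8\sqrt{Ak}$ before it ends or fails.

The holder is on top when the stage starts. Failure therefore requires that probes born during the stage take more than $k$ of its first $2k$ rounds. In each round, a probe is born with probability at most $2Kb/a$. The mean of its arm exceeds its price by at most $4c_k$. By Lemmas A.1(iii) and B.1, it uses at most $C\sqrt{Ak}$ of these rounds in expectation. By Markov's inequality, the stage fails with probability at most $CKb\sqrt{Ak}$.

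Sum over $k$, using $\sqrt{Ak^\circ}\le CA/(g^2Kb)\le C/(gKb)$. The stages contribute at most $C/(gb)$, and one of them fails with probability at most $C/g$. After a failure, we bound the remaining contribution by $\Gamma$.

**Step 4: the last part of the climb.** Suppose now that the holder's price is at least $\mu-x^\circ$. Prices increase by at least $\eta$ from each probe in the stack to the one above it, and $x^\circ/\eta=g^3$. Whenever $x_t>2\eta$, the holder is therefore among the top $Q$ probes.

By (11), the second kind of birth then produces a new lasting probe with probability at least
$$\frac{K}{gQ}\cdot\frac b\chi\,(x_t-2\eta).$$
The price of such a probe is below $\mu$, and exceeds the price of every earlier lasting probe by at least $\eta$. So this happens at most $Q$ times. The remaining contribution is thus at most
$$\frac{gQ^2}K\cdot\frac\chi b\le\frac4g\cdot\frac\chi b .$$

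Steps 2–4 give $\Gamma\le\chi/b+C/(gb)+C\Gamma/g$. For $K_0$ large enough, this implies $\Gamma\le(1+C/g)\chi/b$. ∎

## 4. A lower bound on the regret in abruptly changing environments

As in Garivier and Moulines (2008), we raise a neglected arm at a random time. Three further ingredients give the exact constant. The new mean is the mirror image of the old one. The change of measure remains accurate after many samples. Finally, the changes are arranged in a ladder, so that almost no breakpoint is spent on bringing an arm back down.

**Theorem 4.** *For every $\mathcal M$ and $\varepsilon>0$, there are $\Delta>0$ and $A_0$ with the following property. If $K\ge2$, $\Upsilon\ge A_0$ and $T\ge A_0K\Upsilon$, then every policy satisfies*
$$\mathbb E[R_T]\ge(1-\varepsilon)\sqrt{2v(K-1)\Upsilon T}$$
*in some $\Delta$-separated Bernoulli environment with means in $\mathcal M$ and at most $\Upsilon$ breakpoints.*

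**Proof.** Fix a small $\gamma>0$ and put $r=\lceil1/\gamma\rceil$. Choose $\mu_0$ and $\Delta$ so that $[\mu_0,\mu_0+2^r\Delta]\subset\mathcal M$ and $x(1-x)\ge v':=(1-\gamma)v$ on this interval. Put
$$N=\Big\lfloor\frac{\Upsilon}{1+1/r}\Big\rfloor,\quad L=\frac{(1-\gamma)T}N,\quad H=\Big\lceil\frac L\gamma\Big\rceil,\quad \ell=\Big\lceil\frac{\sqrt{(K-1)L}}{\gamma\Delta}\Big\rceil .$$
As $A_0\to\infty$ we have $\ell/L\to0$ uniformly in $K$. Hence $\omega:=(1-1/L)^{-\ell}\to1$.

**Step 1: the ladder.** Initially, arm $1$ has mean $\mu_0+\Delta$ and the other arms have mean $\mu_0$. We run $N$ stages.

At the start of a stage, let $\mu$ be the best mean and let $g_i$ be the gaps of the $K-1$ other arms. Draw one of these arms $i$ uniformly. Independently, draw $s\ge1$ with probability $\rho_s=L^{-1}(1-1/L)^{s-1}$. If $s\le H$, the mean of arm $i$ jumps from $\mu-g_i$ to $\mu+g_i$ at round $s$ of the stage. The stage lasts $\min(s+\ell-1,H)$ rounds.

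After every $r$ stages, restore the initial means. The quantity $\mu-\mu_0$ at most doubles in a stage, so the means stay in the chosen interval. The environment is $\Delta$-separated and has at most $N+N/r\le\Upsilon$ breakpoints. It is drawn independently of the policy.

**Step 2: the regret before the jump.** Condition on everything that precedes a stage, and suppose that at least $H$ rounds remain. Let $p_i(t)$ be the probability of playing $i$ at round $t$ of the stage when no jump occurs. Put $\bar p_i=\sum_{t\le H}\rho_tp_i(t)$. Since $\mathbb P(s>t)=(L-1)\rho_t$, the expected regret before the jump is
$$(L-1)\sum_ig_i\bar p_i . \tag{12}$$

**Step 3: the regret after the jump.** The Bernoulli divergence satisfies
$$\mathrm{kl}(\mu-g_i,\mu+g_i)=\int_{\mu-g_i}^{\mu+g_i}\frac{x-\mu+g_i}{x(1-x)}\,dx\le\kappa_i:=\frac{2g_i^2}{v'} .$$
Put $\tau_i=(1-\gamma)\sqrt{(K-1)L/\kappa_i}$. Then $\ell/\tau_i\ge1/\gamma$, and $\ell/\tau_i$ is bounded above in terms of $\gamma$, $\Delta$ and $v$. We can thus fix $M$, depending only on these three numbers, such that $\ell e^{-M}\le\gamma\tau_i$ for all $i$.

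Let $\mathbb P_{s,i}$ be the law when arm $i$ jumps at a round $s\le H-\ell$, and let $0\le u<\ell$. We apply the inequality $\log\mathbb E_Qe^f\ge\mathbb E_Pf-\mathrm{KL}(P\|Q)$ with $P$ the law without a jump, $Q=\mathbb P_{s,i}$ and $f=-M\mathbf 1\{I_{s+u}=i\}$. The chain rule for divergences gives
$$\mathbb P_{s,i}(I_{s+u}\ne i)\ge e^{-z}-e^{-M},\qquad z=Mp_i(s+u)+\kappa_i\sum_{j<u}p_i(s+j).$$
By convexity, $e^{-z}\ge e^{-u/\tau_i}(1+u/\tau_i-z)$.

We multiply by $\rho_s$ and sum over $s\le H-\ell$ and $u<\ell$. For $\gamma$ small and $A_0$ large, the following estimates hold:
$$\sum_{s\le H-\ell}\rho_s\ge1-\gamma,\qquad \sum_{s\le H-\ell}\rho_sp_i(s+j)\le\omega\bar p_i\quad(j<\ell),$$
$$\sum_{u<\ell}e^{-u/\tau_i}\Big(1+\frac u{\tau_i}\Big)\ge(2-\gamma)\tau_i,\qquad \sum_{u\ge0}e^{-u/\tau_i}(\kappa_iu+M)\le\kappa_i\tau_i^2+M(\tau_i+1).$$
After the jump, each round with $I_t\ne i$ costs at least $g_i$. The expected regret after the jump is therefore at least
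$$\sum_i\frac{g_i}{K-1}\Big[(2-4\gamma)\tau_i-\omega\bar p_i\big(\kappa_i\tau_i^2+M(\tau_i+1)\big)\Big]. \tag{13}$$

For large $A_0$, we have $\omega(\kappa_i\tau_i^2+M(\tau_i+1))\le(K-1)(L-1)$. So (12) covers the negative terms of (13). Moreover, $g_i\tau_i=(1-\gamma)\sqrt{v'(K-1)L/2}$ for every $i$. The stage thus costs at least $(1-O(\gamma))\sqrt{2v(K-1)L}$.

**Step 4: summation.** The stage lengths are independent, at most $H$, and have mean at most $L+\ell$. By Chebyshev's inequality, for large $A_0$ all $N$ stages start before round $T-H$ with probability at least $1-\gamma$. Whether a stage starts in time depends only on its past. The average regret over the random environment is thus at least
$$(1-O(\gamma))\,N\sqrt{2v(K-1)L}=(1-O(\gamma))\sqrt{2v(K-1)\Upsilon T}.$$
Some realization of the environment does at least as badly. ∎

**Remark 3.** With $v=1/4$, Theorem 4 completes the proof of (1). It also gives the lower bound in (3), where $K\to\infty$. The hard environments have gaps that do not shrink with $T$, and the gap $g_i$ cancels from the final bound. This is why the constant, unlike that of Lai and Robbins, involves only the variance of the rewards.

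## 5. Conclusion and perspectives

In separated environments, an exploration budget of $b$ per suboptimal arm and per round is enough to pay an amortized $1/(8b)$ per breakpoint. No policy achieves a better balance uniformly over the gaps. Periodic Probing is in this sense asymptotically efficient for abruptly changing environments.

Two questions remain open. First, without separation, or without knowledge of $\Upsilon$, we obtain the exact constant only in the limit of rare rewards or weak signals. For general means in $[0,1]$, a factor $\sqrt2$ remains, and our result without separation also requires many arms. Second, the lower-order terms in our bounds vanish slowly. The finite-time guarantees cited in the introduction may be better at moderate horizons, and we make no claim about practical performance.

## Appendix A. Inequalities for a probe

**Lemma A.1.**

*(i) Over a bounded number of steps, for any rewards and any changes of price made before the lotteries, the expected sum of the prices paid minus the rewards received is at most the initial purse.*

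*In the remaining statements, the price $m$ is fixed and the rewards are independent.*

*(ii) If the rewards are i.i.d. with mean $q>m$, the probe is never dropped with probability at least $\pi(m,q)$.*

*(iii) If they are i.i.d. with mean $q$ and variance at least $v_0>0$, the number $\sigma$ of steps performed satisfies*
$$\mathbb E\min(\sigma,n)\le\frac6{v_0}\big(n(q-m)_++\sqrt n\big).$$

*(iv) If their means are at most $m-\Delta/2$, the probe survives $n$ steps with probability at most $2e^{-n\Delta^2/8}$.*

**Proof.** (i) Set the purse to $0$ when the probe is dropped. The purse is then nonnegative, and a lottery does not change its conditional expectation.

For the other statements, put
$$S_k=\sum_{j\le k}(X_j-m),\qquad M_k=\max_{0\le j\le k}(-S_j).$$
Imagine that the purse is refilled to $m$ after every lottery, whether it is won or lost. The shortfall at step $k$ is then $d_k=M_k-M_{k-1}$. Given the rewards, the lottery is lost with probability $d_k/m\ge d_k$. Hence the probe survives $k$ steps with probability at most $\mathbb Ee^{-M_k}$.

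(ii) After a lost lottery, the refilled probe is an independent copy of the original one. If $p$ is the probability of never being dropped, the expected number of lost lotteries is therefore $(1-p)/p$. It also equals $\mathbb E[M_\infty]/m$.

Kingman (1962) proved that the supremum of a random walk whose steps have mean $-y<0$ and variance $s^2$ has expectation at most $s^2/(2y)$. Here $y=q-m$ and $s^2\le q(1-q)$. This gives $p\ge\pi(m,q)$.

(iii) Replacing $m$ by $\min(m,q)$ in $S_k$ only decreases $M_k$. We may thus assume that the steps $\zeta_k=S_k-S_{k-1}\in[-1,1]$ have mean $y=(q-m)_+$.

Put $\Lambda_k=\max_{0\le j\le k}S_j$ and $V_k=\Lambda_k-S_k$. By time reversal, $V_k$ has the law of $M_k$. The increment $\Lambda_{k+1}-\Lambda_k$ lies in $[0,1]$, and it is positive only when $V_{k+1}=0$. Therefore
$$e^{-V_{k+1}}\ge e^{-V_k}e^{\zeta_{k+1}}-2(\Lambda_{k+1}-\Lambda_k).$$
Since $e^x\ge1+x+x^2/3$ on $[-1,1]$, we have $\mathbb Ee^{\zeta_k}\ge1+v_0/3$. Taking expectations and summing gives
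$$\frac{v_0}3\sum_{k<n}\mathbb Ee^{-M_k}\le2\,\mathbb E\Lambda_n\le2\big(ny+\sqrt n\big),$$
where the last step uses Doob's inequality. Finally, $\mathbb E\min(\sigma,n)\le\sum_{k<n}\mathbb Ee^{-M_k}$.

(iv) By Hoeffding's inequality, $M_n\ge-S_n\ge n\Delta/4$ outside an event of probability at most $e^{-n\Delta^2/8}$. Hence $\mathbb Ee^{-M_n}\le2e^{-n\Delta^2/8}$. ∎

## Appendix B. Technical results

**Lemma B.1.** *Let $b\le1/2$ and $N\le b^{-2}$. Feed a probe of SP with i.i.d. rewards of mean $q$. Call it regular if $|\bar X_k-q|\le c_k$ for all $k\le N$.*

*The probe is regular with probability at least $1-2b^4$. If it is regular, then during its first $N$ steps:*

- *its price after $k$ steps is at least $q-4c_k$;*
- *it is dropped exactly when the probe with the same initial price, rewards and lotteries, but with no price raises, is dropped.*

**Proof.** The probability bound follows from Hoeffding's inequality and a union bound. The bound on the price is immediate.

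The two probes coincide until the first raise, say at step $j$. At that step, the purse is at least $3jc_j$ and the initial price is less than $q-2c_j$. Since $c_k$ decreases, the price after any step $k\ge j$ is at most $q-2c_k$.

We also have $\sum_{i=j}^{k-1}c_i\ge2(kc_k-jc_j)$. So the purse after step $k\ge j$ is at least
$$3jc_j-(kc_k+jc_j)+2\sum_{i=j}^{k-1}c_i\ge3kc_k-2jc_j\ge kc_k\ge1 .$$
The probe therefore enters no further lottery. Neither does the probe without raises, whose purse is at least as large. ∎

## References

Y. Abbasi-Yadkori, A. György and N. Lazić. A new look at dynamic regret for non-stationary stochastic bandits. *Journal of Machine Learning Research*, 24, 2023.

J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. *Journal of Machine Learning Research*, 11, 2010.

P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 32, 2002.

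P. Auer, P. Gajane and R. Ortner. Adaptively tracking the best bandit arm with an unknown number of distribution changes. *COLT*, 2019.

T. Banerjee and V. V. Veeravalli. Data-efficient quickest change detection in minimax settings. *IEEE Transactions on Information Theory*, 59, 2013.

L. Besson, E. Kaufmann, O.-A. Maillard and J. Seznec. Efficient change-point detection for tackling piecewise-stationary bandits. *Journal of Machine Learning Research*, 23, 2022.

Y. Cao, Z. Wen, B. Kveton and Y. Xie. Nearly optimal adaptive procedure with change detection for piecewise-stationary bandit. *AISTATS*, 2019.

O. Cappé, A. Garivier, O.-A. Maillard, R. Munos and G. Stoltz. Kullback–Leibler upper confidence bounds for optimal sequential allocation. *Annals of Statistics*, 41, 2013.

Y. Chen, C.-W. Lee, H. Luo and C.-Y. Wei. A new algorithm for non-stationary contextual bandits: efficient, optimal and parameter-free. *COLT*, 2019.

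A. Garivier and E. Moulines. On upper-confidence bound policies for non-stationary bandit problems. arXiv:0805.3415, 2008.

J. F. C. Kingman. Some inequalities for the queue GI/G/1. *Biometrika*, 49, 1962.

T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics*, 6, 1985.

E. S. Page. Continuous inspection schemes. *Biometrika*, 41, 1954.

J. Suk and S. Kpotufe. Tracking most significant arm switches in bandits. *COLT*, 2022.

A. Wald. Sequential tests of statistical hypotheses. *Annals of Mathematical Statistics*, 16, 1945.

R. Weber. On the Gittins index for multiarmed bandits. *Annals of Applied Probability*, 2, 1992.

C.-Y. Wei and H. Luo. Non-stationary reinforcement learning without prior knowledge: an optimal black-box approach. *COLT*, 2021.

M. Zhang. Toward optimal switching regret for multi-armed bandits with oblivious adversary. arXiv:2609.13547, 2026.
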